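\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{assumptions}[theorem]{Assumptions}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\Hf}{\mathsf H}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\nx}[1]{\|#1\|_X}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A Pathwise Proof of the SOL-HMC Diffusion Limit]
{A Pathwise Proof of the Second Order Langevin Diffusion Limit for Function Space HMC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
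We give a short proof of the theorem of Ottobre, Pillai, Pinski and Stuart that the SOL-HMC algorithm on Hilbert space converges weakly, as its step size tends to zero, to a second order Langevin diffusion. The proof rests on two observations: (i) when the algorithm and the diffusion are driven by the same Brownian path, the noise cancels exactly from the error recursion; (ii) along each such path the rejection probabilities have a vanishing sum. A Taylor expansion, a discrete Gronwall inequality and a union bound then suffice. No moment estimates or martingale limit theorems are needed. The assumptions are unchanged, the initial condition is arbitrary, and the conclusion is strengthened to uniform convergence in probability on bounded time intervals.
\end{abstract}

\maketitle

\section{Introduction}

Diffusion limits are a standard means of describing how Markov chain Monte Carlo (MCMC) methods behave in high dimension. This paper concerns such a limit for the SOL-HMC algorithm of Ottobre, Pillai, Pinski and Stuart \cite{OPPS}, a non-reversible sampler on Hilbert space. The algorithm combines the partial velocity refreshment of Horowitz \cite{H91} with the function space Hybrid Monte Carlo (HMC) integrator of \cite{BPSS}, and it reverses the velocity whenever a proposal is rejected. The main result of \cite{OPPS} is that the chain, interpolated on the time scale of its step size $\delta$, converges weakly to a second order Langevin (SOL) diffusion. We give an elementary proof of this result, built on the following two observations:
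\begin{enumerate}
\item the refreshment step solves the noisy part of the Langevin equation exactly, so for a fixed Brownian path the chain which accepts every proposal can be compared with the diffusion by a deterministic argument;
\item this comparison keeps that chain in a bounded set, where each proposal has rejection probability $O(\delta^2)$, so the true chain is unlikely to reject even once in $O(1/\delta)$ steps.
\end{enumerate}

The proof in \cite{OPPS} follows the method of \cite{PST}. It splits each increment into a drift and a martingale part, estimates the drift and the conditional covariance, bounds moments of every order, and applies a martingale invariance principle in Hilbert space. The velocity reversals have to be carried through all of these estimates. None of these steps is needed here.

The ideas that we use have precedents in finite dimensions. Bou-Rabee and Vanden-Eijnden \cite{BV10,BV12} showed that Metropolized Langevin integrators are pathwise accurate because rejections are rare, and \cite{OPPS} credits them with this principle. For the second order equation they obtain a mean square rate, using a start from equilibrium to control moments. Monmarch\'e \cite[Section 3.3]{M21} transfers results from an unadjusted Langevin chain to the adjusted one on the event that a whole run contains no rejection. Bou-Rabee and Oberd\"orster \cite{BO} combine this device with localization in order to bound mixing times. Pathwise convergence of Euler schemes by localization is also well known; see Gy\"ongy \cite{G98}. Our contribution is to arrange these ideas so that no a priori bound on either chain is required. Boundedness comes out of the pathwise error estimate, and expectations are taken only in the last step.

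The target measures in question live on a separable Hilbert space $(\cH,\ip{\cdot}{\cdot},\|\cdot\|)$ and have the form
\[
\pi(dq)\propto e^{-\Psi(q)}\,\pi_0(dq),\qquad \pi_0=\mathrm N(0,\cC).
\]
Section \ref{sec:alg} recalls the algorithm and Section \ref{sec:prelim} the assumptions on $\cC$ and $\Psi$. Section \ref{sec:spde} contains the one identity that we need for the limiting equation. The diffusion limit, Theorem \ref{thm:main}, is stated and proved in Section \ref{sec:limit}, and Section \ref{sec:conc} concludes. Appendix A derives the formula for the acceptance probability, so that no result of \cite{OPPS} or \cite{BPSS} is assumed. Numbered statements of \cite{OPPS} refer to its arXiv version.

\section{The SOL-HMC Algorithm}\label{sec:alg}

In this section we construct the diffusion and the algorithm on one probability space. Both evolve in $X=\cH^s\times\cH^s$, where $\cH^s\subset\cH$ is the Sobolev-like space defined in Section \ref{sec:prelim}. We write $x=(q,v)$ for position and velocity.

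\subsection{The Second Order Langevin Equation}
Let $B$ be a Brownian motion with covariance $\cC$, let $\Gamma$ be the friction operator (called $\Gamma_2$ in \cite{OPPS}), and put $g(q)=\cC D\Psi(q)$. The limiting equation is
\[
dq=v\,dt,\qquad dv=-\bigl(q+g(q)\bigr)\,dt-\Gamma v\,dt+\sqrt{2\Gamma}\,dB .
\]
With the notation
\[
f(q,v)=\bigl(v,\,-q-g(q)\bigr),\qquad A(q,v)=(0,\Gamma v),\qquad N(t)=\bigl(0,\sqrt{2\Gamma}B(t)\bigr),
\]
it becomes
\begin{equation}\label{eq:sde}
dz=\bigl(f(z)-Az\bigr)\,dt+dN,\qquad z(0)=x_0 .
\end{equation}

\subsection{Function Space Algorithm}
Fix $\delta>0$ and let $t_k=k\delta$. The algorithm splits \eqref{eq:sde} into the Ornstein--Uhlenbeck (OU) equation
\begin{equation}\label{eq:ou}
dy=-Ay\,dt+dN
\end{equation}
and the Hamiltonian equation $\dot x=f(x)$. The first is solved exactly. Its solution map from time $t_k$ to time $t_{k+1}$ is
\begin{equation}\label{eq:theta}
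\Theta_k(x)=e^{-\delta A}x+(0,\xi_k),\qquad
\xi_k=\int_{t_k}^{t_{k+1}}e^{-(t_{k+1}-u)\Gamma}\sqrt{2\Gamma}\,dB(u),
\end{equation}
and the $\xi_k$ are independent with law $\mathrm N\bigl(0,\cC(I-e^{-2\delta\Gamma})\bigr)$.

The second is approximated by a kick $v\mapsto v-\frac\delta2g(q)$, a rotation of $(q,v)$ through the angle $\delta$, and another kick. The resulting map $\chi^\delta(q,v)=(q_*,v_*)$ is
\begin{equation}\label{eq:chi}
\begin{aligned}
q_*&=(\cos\delta)\,q+(\sin\delta)\bigl(v-\tfrac\delta2g(q)\bigr),\\
v_*&=-(\sin\delta)\,q+(\cos\delta)\bigl(v-\tfrac\delta2g(q)\bigr)-\tfrac\delta2g(q_*).
\end{aligned}
\end{equation}
The move from $x$ to $\chi^\delta(x)$ is accepted with probability $\alpha^\delta(x)=1\wedge e^{-\Delta^\delta(x)}$. Here $\Delta^\delta=\Hf\circ\chi^\delta-\Hf$ is the change in the energy
\[
\Hf(q,v)=\tfrac12\|\cC^{-1/2}q\|^2+\tfrac12\|\cC^{-1/2}v\|^2+\Psi(q).
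\]
The energy is finite only on a dense subspace of $X$. As in \cite{BPSS,OPPS}, its change is defined on all of $X$ by the expression which remains after the quadratic terms cancel (see Appendix A):
\begin{equation}\label{eq:energy}
\begin{aligned}
\Delta^\delta(q,v)={}&\Psi(q_*)-\Psi(q)-\frac\delta2\Bigl(\ip{D\Psi(q)}{v}+\ip{D\Psi(q_*)}{v_*}\Bigr)\\
&+\frac{\delta^2}{8}\Bigl(\|\cC^{1/2}D\Psi(q)\|^2-\|\cC^{1/2}D\Psi(q_*)\|^2\Bigr).
\end{aligned}
\end{equation}

Let $U_0,U_1,\dots$ be independent uniform variables on $[0,1]$, independent of $B$. Starting from $x^0=x_0$, the chain is generated as follows.
\begin{enumerate}
\item Refresh the velocity: $(q,v')=\Theta_k(x^k)$.
\item If $U_k\le\alpha^\delta(q,v')$, set $x^{k+1}=\chi^\delta(q,v')$.
\item Otherwise set $x^{k+1}=(q,-v')$.
\end{enumerate}
The pairs $(\xi_k,U_k)$ are i.i.d., so this is a realization of the SOL-HMC chain in the regime $\delta=h=\tau$ of \cite[Section 5]{OPPS}. Its piecewise linear interpolant is
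\begin{equation}\label{eq:interp}
z^\delta(t)=\frac{t_{k+1}-t}{\delta}\,x^k+\frac{t-t_k}{\delta}\,x^{k+1},\qquad t_k\le t\le t_{k+1}.
\end{equation}

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Let $\{\varphi_j\}_{j\ge1}$ be an orthonormal basis of $\cH$ with $\cC\varphi_j=\lambda_j^2\varphi_j$. For $r\in\RR$, the space $\cH^r$ has norm $\|q\|_r^2=\sum_jj^{2r}\ip{q}{\varphi_j}^2$. The inner product of $\cH$ extends to a pairing with $|\ip{w}{q}|\le\|w\|_{-s}\|q\|_s$, through which we view $D\Psi(q)$ as an element of $\cH^{-s}$. The norm on $X$ is given by $\nx{(q,v)}^2=\|q\|_s^2+\|v\|_s^2$. We write $a\lesssim b$ if $a\le Kb$ for a constant $K$, and $a\asymp b$ if also $b\lesssim a$. The symbol $O(b)$ denotes a scalar, vector or operator whose norm is $\lesssim b$.

\subsection{Assumptions}
We work under Assumptions 3.1 of \cite{OPPS}, which are as follows. As there, $\Gamma$ is understood to be symmetric and non-negative on $\cH$, so that $\sqrt{2\Gamma}$ is defined.

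\begin{assumptions}\label{ass}\leavevmode
\begin{enumerate}
\item $\lambda_j\asymp j^{-\kappa}$ for some $\kappa>\frac12$.
\item $\Psi$ is defined on $\cH^s$ for some $s\in[0,\kappa-\frac12)$.
\item $0\le\Psi(q)\lesssim1+\|q\|_s^2$.
\item $\|D\Psi(q)\|_{-s}\lesssim1+\|q\|_s$ and $\|D^2\Psi(q)\|_{\mathcal L(\cH^s,\cH^{-s})}\lesssim1$.
\item $\Gamma$ commutes with $\cC$ and is bounded on $\cH^s$.
\end{enumerate}
\end{assumptions}

\begin{lemma}\label{lem:basic}
Let Assumptions \ref{ass} hold.
\begin{enumerate}
\item The maps $D\Psi:\cH^s\to\cH^{-s}$, $\cC^{1/2}D\Psi:\cH^s\to\cH$, $g:\cH^s\to\cH^s$ and $f:X\to X$ are Lipschitz, and
\begin{equation}\label{eq:taylor}
\Psi(\tilde q)-\Psi(q)=\ip{D\Psi(q)}{\tilde q-q}+O\bigl(\|\tilde q-q\|_s^2\bigr).
\end{equation}
\item Almost surely, $N$ is a continuous path in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bound on $D^2\Psi$ makes $D\Psi$ Lipschitz and gives \eqref{eq:taylor}. Since $\sup_jj^s\lambda_j<\infty$, the operator $\cC^{1/2}$ is bounded from $\cH^{-s}$ to $\cH$ and from $\cH$ to $\cH^s$. This proves (1).

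Since $\sum_jj^{2s}\lambda_j^2<\infty$, the process $B$ has trace class covariance in $\cH^s$, and hence continuous paths there \cite[Chapter 4]{DZ}. The operator $\Gamma$ preserves the eigenspaces of $\cC$, and its eigenvalues on them are at most its norm on $\cH^s$. Thus $\sqrt{2\Gamma}$ is bounded on $\cH$ and commutes with $\cC$. It is then bounded on $\cH^s$ too, because $\|q\|_s\asymp\|\cC^{-s/(2\kappa)}q\|$. This proves (2).
\end{proof}

\section{SPDE Theory}\label{sec:spde}

The noise in \eqref{eq:sde} and \eqref{eq:ou} is additive. We may therefore read both as integral equations for a given continuous path $N$, and this defines $z$ and $\Theta_k$ path by path.

\begin{lemma}\label{lem:duhamel}
Let Assumptions \ref{ass} hold and let $N$ be continuous. Then \eqref{eq:sde} has a unique continuous solution $z:[0,\infty)\to X$, and
\begin{equation}\label{eq:duhamel}
z(t_{k+1})=\Theta_k\bigl(z(t_k)\bigr)+I_k,\qquad
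I_k:=\int_{t_k}^{t_{k+1}}e^{-(t_{k+1}-u)A}f\bigl(z(u)\bigr)\,du .
\end{equation}
\end{lemma}

\begin{proof}
The equation for $z-N$ is an ODE in $X$ whose right side is continuous in time and globally Lipschitz in space. Picard iteration gives a unique global solution, and the same holds for \eqref{eq:ou}. Let $y$ solve \eqref{eq:ou} with $y(t_k)=z(t_k)$. The noise cancels from $r=z-y$, which satisfies $\dot r=-Ar+f(z)$ and $r(t_k)=0$. Variation of constants gives $r(t_{k+1})=I_k$.
\end{proof}

\section{Diffusion Limit of the Algorithm}\label{sec:limit}

We now state the main result. Its last assertion is Theorem 5.1 of \cite{OPPS}.

\begin{theorem}[Diffusion limit]\label{thm:main}
Let Assumptions \ref{ass} hold, and let $x_0\in X$ and $T>0$. Let $z$ solve \eqref{eq:sde} and let $z^\delta$ be given by \eqref{eq:interp}. Then, as $\delta\to0$,
\[
\sup_{0\le t\le T}\nx{z^\delta(t)-z(t)}\longrightarrow0\quad\text{in probability}.
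\]
In particular, $z^\delta$ converges weakly to $z$ in $C([0,T];\cH^s\times\cH^s)$.
\end{theorem}

For the proof we introduce the \emph{unadjusted chain}, which accepts every proposal:
\[
\hat x^0=x_0,\qquad y^k=\Theta_k(\hat x^k),\qquad \hat x^{k+1}=\chi^\delta(y^k).
\]
Let $\hat z^\delta$ be the piecewise linear interpolant of $(\hat x^k)$, and let $n=\lceil T/\delta\rceil$. The theorem is a consequence of the following deterministic statement.

\begin{prop}\label{prop:path}
Let Assumptions \ref{ass} hold. For every continuous path $N$, as $\delta\to0$,
\[
E^\delta:=\sup_{0\le t\le T}\nx{\hat z^\delta(t)-z(t)}\longrightarrow0
\qquad\text{and}\qquad
S^\delta:=\sum_{k=0}^{n-1}\bigl(1-\alpha^\delta(y^k)\bigr)\longrightarrow0 .
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $U_k\le\alpha^\delta(y^k)$ for all $k<n$, then by induction $x^k=\hat x^k$ for all $k\le n$, and so $z^\delta=\hat z^\delta$ on $[0,T]$. The $y^k$ are functions of $B$, and the $U_k$ are independent of $B$. By the union bound, the conditional probability given $B$ that one of these $n$ inequalities fails is at most $1\wedge S^\delta$. Hence, for every $\varepsilon>0$,
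\[
\PP\Bigl(\sup_{0\le t\le T}\nx{z^\delta(t)-z(t)}>\varepsilon\Bigr)\le\PP(E^\delta>\varepsilon)+\EE\bigl[1\wedge S^\delta\bigr].
\]
Both terms tend to zero by Proposition \ref{prop:path} and bounded convergence.
\end{proof}

It remains to prove Proposition \ref{prop:path}. We expand one step of the integrator in Section \ref{sec:onestep} and iterate in Section \ref{sec:unadj}.

\subsection{Preliminary Estimates}\label{sec:onestep}

\begin{lemma}\label{lem:step}
Let Assumptions \ref{ass} hold. Uniformly for $\delta\in(0,1]$ and $x$ in a bounded subset of $X$,
\[
\chi^\delta(x)=x+\delta f(x)+O(\delta^2)\qquad\text{and}\qquad1-\alpha^\delta(x)=O(\delta^2).
\]
\end{lemma}

\begin{proof}
The maps in Lemma \ref{lem:basic} are Lipschitz, hence bounded on bounded sets. The first line of \eqref{eq:chi} thus gives $q_*=q+\delta v+O(\delta^2)$. It follows that $g(q_*)=g(q)+O(\delta)$, and the second line gives $v_*=v-\delta\bigl(q+g(q)\bigr)+O(\delta^2)$. This is the first claim.

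These expansions, together with \eqref{eq:taylor} and the Lipschitz property of $D\Psi$, yield
\[
\Psi(q_*)-\Psi(q)=\delta\ip{D\Psi(q)}{v}+O(\delta^2),\qquad
\ip{D\Psi(q_*)}{v_*}=\ip{D\Psi(q)}{v}+O(\delta).
\]
The terms of order $\delta$ in the first line of \eqref{eq:energy} therefore cancel, and the second line is $O(\delta^2)$. Since $0\le1-\alpha^\delta\le|\Delta^\delta|$, the second claim follows.
\end{proof}

\subsection{Analysis of the Unadjusted Chain}\label{sec:unadj}

\begin{proof}[Proof of Proposition \ref{prop:path}]
Fix the path $N$ and take $\delta\le1$, so that $n\delta\le T+1$. Constants in this proof may depend on $T$ and on the path $z$, but not on $\delta$ or on $k<n$. The path $z$ is bounded and uniformly continuous on $[0,T+1]$, so
\[
\omega:=\delta+\sup\bigl\{\nx{z(t)-z(u)}:t,u\in[0,T+1],\ |t-u|\le\delta\bigr\}
\]
is bounded and tends to zero with $\delta$. Write $z_k=z(t_k)$ and $e_k=\hat x^k-z_k$.

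Since $f$ is Lipschitz and $e^{-uA}=I+O(\delta)$ for $0\le u\le\delta$, the integral in \eqref{eq:duhamel} satisfies
\begin{equation}\label{eq:Ik}
I_k=\delta f(z_{k+1})+O(\delta\omega).
\end{equation}
Subtract \eqref{eq:duhamel} from $y^k=\Theta_k(\hat x^k)$. By \eqref{eq:theta} the noise cancels, leaving
\begin{equation}\label{eq:cancel}
y^k-z_{k+1}=e^{-\delta A}e_k-I_k=O\bigl(\nx{e_k}+\delta\bigr).
\end{equation}

Suppose that $\nx{e_k}\le1$. By \eqref{eq:cancel}, $y^k$ then lies in a ball which does not depend on $k$ or $\delta$. Applying Lemma \ref{lem:step} on this ball, and then \eqref{eq:cancel} and \eqref{eq:Ik}, we obtain
\begin{align*}
e_{k+1}&=y^k-z_{k+1}+\delta f(y^k)+O(\delta^2)\\
&=e^{-\delta A}e_k+\delta\bigl(f(y^k)-f(z_{k+1})\bigr)+O(\delta\omega).
\end{align*}
The middle term is $O(\delta\nx{e_k}+\delta^2)$, again by \eqref{eq:cancel}. Hence there is a constant $K$ such that
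\[
\nx{e_k}\le1\quad\Longrightarrow\quad\nx{e_{k+1}}+\omega\le(1+K\delta)\bigl(\nx{e_k}+\omega\bigr).
\]
Now take $\delta$ so small that $e^{K(T+1)}\omega\le1$. Since $e_0=0$, induction gives
\begin{equation}\label{eq:gronwall}
\nx{e_k}+\omega\le(1+K\delta)^k\omega\le e^{K(T+1)}\omega\le1,\qquad0\le k\le n.
\end{equation}

Both claims follow from \eqref{eq:gronwall}. First, for $t\in[t_k,t_{k+1}]$ the points $\hat x^k$ and $\hat x^{k+1}$ are within $e^{K(T+1)}\omega$ of $z(t)$, and so is their convex combination $\hat z^\delta(t)$. Thus $E^\delta=O(\omega)$. Second, all of $y^0,\dots,y^{n-1}$ lie in the ball above, so Lemma \ref{lem:step} gives $S^\delta=O(n\delta^2)=O(\delta)$.
\end{proof}

\begin{remark}\label{rem:local}
In this section the estimates of Lemma \ref{lem:basic}(1) were used only on bounded sets. Theorem \ref{thm:main} therefore remains true if items (3) and (4) of Assumptions \ref{ass} are replaced by two weaker conditions: $D\Psi:\cH^s\to\cH^{-s}$ is Lipschitz on bounded sets, and the solution of \eqref{eq:sde} almost surely exists for all time.
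\end{remark}

\section{Conclusions}\label{sec:conc}

We have derived the SOL-HMC diffusion limit from two one-step estimates on bounded sets: the integrator is consistent, and its energy error is $O(\delta^2)$. The velocity reversal is essential for preserving the target measure, but it plays no part in the limit, because with probability tending to one it does not occur before time $T$. The proof would be the same for any other rule applied upon rejection. Since its constants depend on the Brownian path, it does not by itself give a mean square rate such as those of \cite{BV10,BV12}.

\section*{Appendix A}

This appendix verifies \eqref{eq:energy}, which is the one-step case of a formula from \cite{BPSS}.

\begin{proof}[Proof of \eqref{eq:energy}]
The energy $\Hf$ is finite exactly on the dense subspace $X_0=\cC^{1/2}\cH\times\cC^{1/2}\cH$ of $X$. By Lemma \ref{lem:basic}, $g(q)=\cC^{1/2}\bigl(\cC^{1/2}D\Psi(q)\bigr)$ lies in $\cC^{1/2}\cH$, so kicks and rotations preserve $X_0$. For $(q,v)\in X_0$ and $a\in\RR$, expanding the square gives
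\[
\Hf\bigl(q,v-a\,g(q)\bigr)-\Hf(q,v)=-a\ip{D\Psi(q)}{v}+\frac{a^2}{2}\|\cC^{1/2}D\Psi(q)\|^2 .
\]
With $a=\delta/2$, this is the energy change in the first kick. Evaluated at $(q_*,v_*)$ with $a=-\delta/2$, it is minus the energy change in the second kick. The rotation preserves the quadratic part of $\Hf$, so it changes the energy by $\Psi(q_*)-\Psi(q)$. Adding the three changes gives \eqref{eq:energy} on $X_0$. The right side of \eqref{eq:energy} is continuous on $X$, so it is the unique continuous extension of $\Hf\circ\chi^\delta-\Hf$.
\end{proof}

The formula for $-\Delta^\delta$ displayed in \cite[Remark 5.6]{OPPS} has a misprinted sign in the term with the factor $\delta/2$. The definition of the acceptance probability in that paper, and the estimates in its Appendix B, agree with \eqref{eq:energy}.

\end{document}
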